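# A short proof that freezing dynamics of bounded treewidth can be checked in parallel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goles, Montealegre, Ríos-Wilson and Theyssier proved that specification checking for freezing automata networks of bounded alphabet, degree and treewidth takes time $O(\log^2 n)$ on a CREW PRAM with polynomially many processors. We give a short proof from the definitions. The algorithm applies one Boolean recurrence $O(\log n)$ times and never finds or balances a tree decomposition. It is correct because more than half the nodes of a tree have degree at most two.

## 1. The theorem

Fix a finite partially ordered alphabet $Q$ and integers $k,\Delta\ge1$. Let $G=(V,E)$ be a graph with $n\ge2$ vertices and maximum degree at most $\Delta$. Write $N[v]$ for the closed neighbourhood of $v$, and put $N[X]=\bigcup_{v\in X}N[v]$.

A nondeterministic *automata network* on $G$ has a rule $F_v:Q^{N[v]}\to 2^Q$ at each vertex, which gives the possible next states of $v$. The network is *freezing* if states never decrease. A *trace* with horizon $t$ is a non-decreasing word $y_0\cdots y_t$ over $Q$. A *specification* gives a set $\mathcal E(v)$ of allowed traces for each vertex $v$.

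An assignment $x$ of traces to vertices *obeys* $v$ if it is defined on $N[v]$ and

$$x(v)_{s+1}\in F_v\big((x(u)_s)_{u\in N[v]}\big)\qquad\text{for }0\le s<t.$$

A *solution* assigns an allowed trace to every vertex and obeys every vertex. In other words, it is an orbit satisfying the specification, read vertex by vertex.

The problem SPEC asks whether a solution exists. Its input consists of $G$, the tables of the rules, $t$, and the lists $\mathcal E(v)$. Let $M$ be the size of the input.

A *tree decomposition* of $G$ is a tree $T$ with a *bag* $X_w\subseteq V$ at each node $w$, such that:

- every edge of $G$ lies in some bag;
- for every $v\in V$, the nodes whose bags contain $v$ form a nonempty subtree $T_v$.

The graph has *treewidth at most $k$* if it has such a decomposition with all bags of size at most $k+1$. No decomposition is supplied with the input.

**Theorem 1.** *On graphs of treewidth at most $k$, SPEC is decided by a CREW PRAM in time $O(\log n\cdot\log M)$ with $M^{O(1)}$ processors. In particular, for $t\le n^{O(1)}$ the time is $O(\log^2 n)$ and the number of processors is $n^{O(1)}$.*

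The second sentence is the main theorem of [5, Section 4], where the horizon is taken to be polynomial in $n$. It follows from the first sentence. A trace is determined by how often each letter occurs in it, so there are at most $(t+2)^{|Q|}$ traces, and hence $M=n^{O(1)}$. This count is our only use of the freezing property.

## 2. Previous proofs and what is new

**The original proof** [5] has three stages.

1. It computes a tree decomposition by the logspace algorithm of Elberfeld, Jakoby and Tantau [4], which relies on Reingold's theorem [11].
2. It makes the decomposition binary and of logarithmic depth by a result of Bodlaender and Hagerup [2].
3. It runs a dynamic program level by level, using a gluing lemma and three lemmas on compressed traces.

The later NL bound for bounded pathwidth [6] also computes a decomposition and reuses this dynamic program.

**The route through constraint satisfaction.** As noted in [5, Section 4.1], SPEC is a constraint satisfaction problem of bounded treewidth with polynomial domains. Zhang and Mackworth [14] solve bounded-width constraint problems by parallel tree contraction once a decomposition is given. Gottlob, Leone and Scarcello [7] place such problems in LOGCFL, which lies in $\mathrm{NC}^2$ by Ruzzo's work [13]. This yields the theorem, and even the sharper class LOGCFL. However, all the work of finding a decomposition and evaluating it in parallel then sits inside the cited results.

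**What is new** is a proof of Theorem 1 that needs none of this machinery and invokes no outside result. There is no decomposition algorithm, balancing theorem, connectivity test, separator argument or compression of traces. A tree appears only in the analysis, where its depth and degrees are arbitrary. The one lemma concerns trees carrying *arbitrary* small sets of vertices. We can therefore shrink the tree freely, without keeping it a decomposition, enlarging bags or tracking boundaries.

The ingredients are classical. The recurrence is Montanari's path consistency [10]. Dalmau, Kolaitis and Vardi [3] showed that local consistency decides instances of bounded treewidth in polynomial time without a decomposition. On general instances it can need polynomially many rounds [1]. Stopping a decomposition-free procedure after logarithmically many rounds is an idea that Grohe and Verbitsky [8] used for graph isomorphism, with an analysis by separators and pebble games. Our shrinking step is a form of the tree contraction of Miller and Reif [9].

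Section 3 is the whole proof. Section 4 recovers the additional remarks that [5] makes about its algorithm.

## 3. Proof of Theorem 1

### The algorithm

Call $X\subseteq V$ *small* if $|X|\le k+1$. A *view on* a small set $X$ is an assignment of allowed traces to $N[X]$ that obeys every vertex of $X$.

Let $R_0$ be the set of pairs of views, on any small sets, that agree wherever both are defined. Define symmetric relations $R_0\supseteq R_1\supseteq\cdots$ by

$$R_{i+1}=\big\{(a,b)\in R_i:\ \text{every small }X\text{ has a view }c\text{ with }(a,c),(b,c)\in R_i\big\}.\tag{1}$$

Put $r=3\lceil\log_2(n+1)\rceil+1$, so that $(4/3)^{r-1}\ge n+1$.

> **Compute $R_0,\dots,R_r$, and accept if and only if $R_r\neq\emptyset$.**

### If there is a solution, the algorithm accepts

A solution restricts to a view on every small set. All pairs of these views lie in $R_0$. By (1) and induction, they all lie in every $R_i$.

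### If the algorithm accepts, there is a solution

Let $T$ be any tree with an arbitrary small set $X_w$ at each node $w$. An *$i$-labelling* of $T$ chooses a view $a_w$ on $X_w$ for each node, such that $(a_w,a_{w'})\in R_i$ for every edge $ww'$. We also require each $a_w$ to occur in some pair of $R_i$, which is automatic unless $T$ is a single node.

**Lemma 2.** *Let $i,j\ge0$. If $R_{i+j+1}\ne\emptyset$ and $T$ has at most $(4/3)^j$ nodes, then $T$ has an $i$-labelling.*

*Proof.* Use induction on the number $m$ of nodes. If $T$ is a single node $w$, apply (1) to any pair of $R_{i+1}$ with $X=X_w$, and take $a_w=c$.

Let $m\ge2$, so that $j\ge1$. The degrees are positive and sum to $2m-2$, so more than $m/2$ nodes have degree at most two. Since $T$ is bipartite, these nodes include an independent set $I$ with $|I|>m/4$.

Contract each node of $I$ into one of its neighbours. This gives a tree $T'$ on the nodes outside $I$, which keep their sets $X_w$. It contains all edges of $T-I$, and an edge between the two neighbours of each degree-two node of $I$. It has at most $3m/4\le(4/3)^{j-1}$ nodes, so by induction it has an $(i+1)$-labelling.

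It remains to label each $w\in I$. Choose a pair $(a,b)\in R_{i+1}$ as follows.

- If $w$ has two neighbours, take their two labels.
- If $w$ has one neighbour, take any pair of $R_{i+1}$ containing its label.

Apply (1) to this pair with $X=X_w$, and take $a_w=c$. Every edge at $w$ now carries a pair of $R_i$. So does every edge of $T-I$, because $R_{i+1}\subseteq R_i$. ∎

Now suppose $R_r\ne\emptyset$, and let $T$ be a tree decomposition of $G$ with small bags. We may assume that $T$ has at most $n+1$ nodes. To see this, root $T$ and repeatedly merge into its parent any node whose bag is contained in its parent's bag. Afterwards each non-root node is the top node of some $T_v$.

Lemma 2, with $i=0$ and $j=r-1$, gives views $a_w$ on the bags such that views at adjacent nodes agree.

For $u\in V$, the nodes whose views are defined at $u$ form the set $\bigcup_{v\in N[u]}T_v$. This set is nonempty and connected, because each of these subtrees meets $T_u$. Hence all these views give $u$ the same allowed trace $x(u)$.

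The assignment $x$ extends every $a_w$. Each vertex $v$ lies in some bag $X_w$, and $a_w$ obeys $v$, so $x$ obeys $v$. Thus $x$ is a solution.

### The cost

Reject at once if some list is empty. Otherwise $n$, $t$ and the largest list length $L$ are all at most $M$. Put $p=(k+1)(\Delta+1)$. A candidate for a view is named by at most $k+1$ vertices and at most $p$ list positions. So the number of candidates is at most

$$K=(n+1)^{k+1}L^{p}=M^{O(1)}.$$

Store each $R_i$ as a Boolean matrix indexed by candidates. An entry of $R_0$ is an AND of $O(t+1)$ table look-ups and comparisons of letters. By (1), an entry of $R_{i+1}$ is an AND of ORs with $O(K)$ terms in total.

Give each term a processor, and evaluate each AND and OR along a balanced binary tree. Each matrix then takes $O(\log M)$ time, with no concurrent writes. The total time is $O(\log n\cdot\log M)$, using $O(K^3+K^2t)$ processors. This proves Theorem 1. ∎

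## 4. Complements

Nothing in this section is needed for Theorem 1.

**Dependence on the parameters.** For $t\le n^{O(1)}$, the bound $L\le(t+2)^{|Q|}$ gives $n^{O(k\Delta|Q|)}$ processors. Sequential simulation shows that SPEC is in XP for the parameters $|Q|$, $\Delta$ and $k$, as in [5]. The processor bound stated there is $n^{O(|Q|^{\Delta(3k+2)})}$. Our smaller exponent comes simply from counting traces one vertex at a time.

**Producing an orbit.** It is remarked in [5] that the algorithm there also yields a satisfying orbit. Suppose first that the solution is unique, as for a deterministic network with a given initial configuration. For all $v$ and all $y\in\mathcal E(v)$ in parallel, run our algorithm with $\mathcal E(v)$ replaced by $\{y\}$. The accepting runs spell out the orbit.

The general case follows from Theorem 1 by self-reduction, using the separator recursion of Robertson and Seymour [12].

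**Proposition 3.** *If a solution exists, one can be computed within the bounds of Theorem 1.*

*Proof.* Let $H$ be the graph on $V$ obtained by making each $N[v]$ a clique. By the connectedness shown in Section 3, the sets $N[X_w]$ form a tree decomposition of $H$ with bags of size at most $p$.

Consequently every $W\subseteq V$ has a *halving set*: a set $S$ with $|S|\le p$ such that no component of $H-S$ contains more than half of $W$. For nonempty $W$, take the bag of a deepest node whose subtree has bags covering more than half of $W$.

Precompute two tables for all sets $Y$ of at most $6p$ vertices:

- the components of $H-Y$, by repeated squaring of adjacency matrices;
- the assignments on $Y$ that extend to solutions, by Theorem 1 with singleton lists on $Y$.

We maintain an assignment on a set $P$, initially empty, with two invariants. The assignment extends to a solution, and each component $C$ of $H-P$ satisfies $|\partial C|\le4p$. Here $\partial C$ is the set of $H$-neighbours of $C$ outside $C$.

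In one phase, treat all components $C$ in parallel. Find halving sets $S$ for $C$ and $S'$ for $\partial C$ by exhaustive search, and put $Z=(S\cup S')\cap C$. Use the second table to assign traces to $Z$ so that the assignment on $\partial C\cup Z$ extends to some solution $x_C$. Then add $Z$ to $P$.

For the first invariant, keep the values on the old set $P$ and use $x_C$ on each $C$. This is a solution, because each $N[v]$ lies in the old $P$ or in a single set $C\cup\partial C$.

For the second invariant, let $C'\subseteq C$ be a new component. It is connected and avoids $S\cup S'$. Any vertex of $\partial C'$ outside $S\cup S'$ lies in $\partial C$ and in the component of $H-S'$ containing $C'$. Hence $|\partial C'|\le2p+|\partial C|/2\le4p$.

Since $C'$ avoids $S$, we also have $|C'|\le|C|/2$. So $P=V$ after $O(\log n)$ phases. The new components are read from the first table with $Y=\partial C\cup Z$. Each phase therefore consists of a constant number of counts and searches over polynomially many items, and takes $O(\log M)$ time. ∎

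## References

1. C. Berkholz. The propagation depth of local consistency. *CP 2014*. arXiv:1406.4679.
2. H. L. Bodlaender and T. Hagerup. Parallel algorithms with optimal speedup for bounded treewidth. *SIAM J. Comput.* 27 (1998).
3. V. Dalmau, P. G. Kolaitis and M. Y. Vardi. Constraint satisfaction, bounded treewidth, and finite-variable logics. *CP 2002*.
4. M. Elberfeld, A. Jakoby and T. Tantau. Logspace versions of the theorems of Bodlaender and Courcelle. *FOCS 2010*.
5. E. Goles, P. Montealegre, M. Ríos-Wilson and G. Theyssier. On the impact of treewidth in the computational complexity of freezing dynamics. arXiv:2005.11758.
6. E. Goles, P. Montealegre, M. Ríos-Wilson and G. Theyssier. On the complexity of freezing automata networks of bounded pathwidth. arXiv:2511.09297.
7. G. Gottlob, N. Leone and F. Scarcello. The complexity of acyclic conjunctive queries. *J. ACM* 48 (2001), 431–498.
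8. M. Grohe and O. Verbitsky. Testing graph isomorphism in parallel by playing a game. *ICALP 2006*. arXiv:cs/0603054.
9. G. L. Miller and J. H. Reif. Parallel tree contraction and its application. *FOCS 1985*.
10. U. Montanari. Networks of constraints: fundamental properties and applications to picture processing. *Information Sciences* 7 (1974).
11. O. Reingold. Undirected connectivity in log-space. *J. ACM* 55 (2008).
12. N. Robertson and P. D. Seymour. Graph minors XIII: the disjoint paths problem. *J. Combin. Theory Ser. B* 63 (1995).
13. W. L. Ruzzo. Tree-size bounded alternation. *J. Comput. System Sci.* 21 (1980); and On uniform circuit complexity, ibid. 22 (1981).
14. Y. Zhang and A. K. Mackworth. Parallel and distributed algorithms for finite constraint satisfaction problems. *Proc. 3rd IEEE Symposium on Parallel and Distributed Processing* (1991), 394–397.
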